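\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\begin{document}

\begin{center}
{\bf Interaction of Tachyon Kinks at Arbitrary Distance and Temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

The one-loop interaction of two parallel kinks in the matrix tachyon effective field theory has so far been computed only to second order in their distance. We analyze it at every distance and temperature, and in every dimension, by means of an exact formula for the motion of the off-diagonal mass levels. Two kinks always repel. A kink and an antikink have exactly one tachyonic mode at every distance. Their massive modes give a repulsion at short distance, contrary to the earlier result, and a repulsive inverse-cube force at long distance. At low temperature the thermal free energy of these modes has its minimum at a finite, nonzero distance. We prove that there is a critical temperature above which the force is repulsive at all distances, and that at high temperature the force approaches a black-body pressure. For one special ordering of the kinetic term the interaction vanishes identically.

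\newpage
\section{Introduction}

In Sen's picture of tachyon condensation [1], a kink of the tachyon on an unstable D-brane is a brane of one dimension less. The two-derivative model of Minahan and Zwiebach, which is a truncation of boundary string field theory [2], realizes this picture with an explicit kink and a solvable spectrum.

Several kinks are described by a matrix tachyon. Minahan [3] derived the off-diagonal quadratic action for two orderings of the kinetic term, and for one of them he obtained the masses of strings stretched between two kinks. Classical kink-antikink solutions of a single tachyon field and their instabilities were studied in [4], and intersecting kinks in [5]. Huang [6] integrated out the off-diagonal field between kinks at $\pm x_0$, to order $x_0^2$. He reported a kink-kink repulsion, a kink-antikink attraction, and a temperature at which the latter changes sign. He left the problem of large $x_0$ open, and we know of no later treatment of it.

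In this paper we remove the restriction to small $x_0$. We use a family of orderings labelled by $0\le\gamma\le1$, for which the interaction depends only on $a=\gamma x_0$. The quadratic action of [6] is the case $\gamma=1$, and there is no force for $\gamma=0$. For $a>0$ we prove the following statements about the force produced by the massive modes.

(i) The kink-kink force is repulsive for every $a$, every temperature and every proper-time cutoff.

(ii) The kink-antikink force is repulsive for $a\le2/5$ and for $a\ge6$, again at every temperature and cutoff. It behaves as $2Aa$ at short distance and as $8A/a^3$ at long distance, with the same explicit $A>0$. This corrects the short-distance attraction and the transition found in [6].

(iii) At low temperature the thermal free energy of the kink-antikink has its absolute minimum in $2/5<a<6$. Above a finite critical temperature the force is repulsive at all distances.

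We also show that the kink-antikink keeps one tachyon at every distance.

Note that the thermal studies in [7] concern the potential of a homogeneous tachyon on a brane-antibrane pair, and not the force between kinks. One-loop forces between classically degenerate walls were estimated in another model in [8], from a truncated heat-kernel series. Our method is to transport the weight of the fluctuation operator as the distance changes. For two kinks this is an infinitesimal form of E.~Milman's contraction principle [9]. For the kink-antikink the corresponding weight vanishes at the midpoint and the principle fails for the even modes, so an additional argument is needed.

\section{Tachyon Effective Field Theory}

With $\alpha'$ and the tension set to one, a single unstable brane has the Lagrangian [2]
\begin{equation}\label{ab}
L=-\left(\tfrac12\partial_\mu T\partial^\mu T+1\right)e^{-T^2/4}.
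\end{equation}
The kink and the antikink are the solutions $T=\pm\sqrt2(x-x_0)$. We denote by $d\ge1$ the spacetime dimension of their world volume. The calculation in [6] has $d=1$. As in [6], gauge fields are not included.

\subsection{Lagrangian of the Two-Kink System}

For a Hermitian $2\times2$ tachyon we take
\begin{equation}\label{L}
L=-{\rm Tr}\left[\tfrac12\partial_\mu T\,e^{-\alpha T^2/4}\,\partial^\mu T\,e^{-(1-\alpha)T^2/4}+e^{-T^2/4}\right],
\end{equation}
with $0\le\alpha\le1$, and put $\gamma=|1-2\alpha|$. The two orderings in [3] are $\gamma=0$ and $\gamma=1$. The configurations of interest are
\begin{equation}
T=\begin{pmatrix}\sqrt2(x-x_0)&t\\ \bar t&(-1)^\epsilon\sqrt2(x+x_0)\end{pmatrix},
\end{equation}
where $\epsilon=0$ for the kink-kink and $\epsilon=1$ for the kink-antikink. At $t=0$ they solve the field equation, with an energy independent of $x_0$. The diagonal fluctuations do not mix with $t$ at quadratic order, and their spectrum is independent of $x_0$ by translation invariance of \eqref{ab}. Thus only $t$ contributes to the one-loop force.

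Write $T=u+r\,\vec n\cdot\vec\sigma$ with $\vec n^{\,2}=1$. Evaluating the trace in the eigenbasis of $T$ gives
\begin{equation}\label{polar}
L=-\sum_\pm e^{-(u\pm r)^2/4}\left[1+\tfrac12\big(\partial(u\pm r)\big)^2\right]
-e^{-(u^2+r^2)/4}\cosh\!\left(\frac{\gamma ur}{2}\right)r^2(\partial\vec n)^2 .
\end{equation}
The background is $(u,r_0)=(\sqrt2x,-\sqrt2x_0)$ for $\epsilon=0$, and $(u,r_0)=(-\sqrt2x_0,\sqrt2x)$ for $\epsilon=1$. To second order, $r=r_0+|t|^2/2r_0$ and $(\partial\vec n)^2=|\partial(t/r_0)|^2$. The shift of $r$ changes the first term of \eqref{polar} by a total derivative, because the background is a solution. Integrating the second term by parts we find
\begin{equation}\label{L2}
L_2=-e^{-x_0^2/2}\left[\rho\,\partial_\mu\bar t\,\partial^\mu t+\epsilon\frac{\rho'}{x}|t|^2\right],\qquad
\rho=e^{-x^2/2}\cosh ax,\qquad a=\gamma x_0 .
\end{equation}
For $\epsilon=1$ this derivation assumes $x\ne0$. The linearized field equation of \eqref{L} has smooth coefficients, so the result extends to $x=0$ by continuity.

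For $\gamma=1$, \eqref{L2} is the quadratic action (2.6), (2.16) of [6]. The Lagrangian (2.2) printed there has instead $\gamma=0$. In that case $a=0$, the spectrum does not depend on $x_0$, and the one-loop force vanishes at all temperatures. From now on $a>0$.

\subsection{Mass Spectrum and Effective Action}

The squared masses $\lambda_0<\lambda_1<\cdots$ are the eigenvalues of
\begin{equation}\label{eig}
-(\rho t')'+\epsilon\frac{\rho'}{x}\,t=\lambda\rho t .
\end{equation}
We take $t_n$ real with $\int\rho t_n^2dx=1$, and write $\langle\phi\rangle_n=\int\phi\rho t_n^2dx$. Throughout,
\[
z=ax,\qquad \tau=\tanh z,\qquad S=1/\cosh^2z .
\]
The function $\psi=\sqrt\rho\,t$ is an eigenfunction of $H=-\partial_x^2+V$, with
\begin{equation}\label{V}
V=\frac{x^2}4-\frac12+\frac{a^2}4(1+S)-\frac{z\tau}2+\epsilon\left(\frac{a\tau}x-1\right)\ \ge\ \frac{(|x|-a)^2}4-\frac32 .
\end{equation}
We use standard facts about such operators [10]. The levels are simple and smooth in $a$. The $n$th eigenfunction has $n$ zeros and parity $(-1)^n$, and $\psi_n$ has Gaussian decay. By \eqref{V}, the set where $V\le E$ lies in two intervals of total length at most $8\sqrt{E+3/2}$. Neumann bracketing then shows that there are at most $(8/\pi)(E+3/2)+2$ levels below $E$, for every $a$.

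At $a=0$ the potential is harmonic. For $a\to\infty$ put $y=|x|-a$. Then $V\to y^2/4-1/2$ on bounded sets of $y$, while \eqref{V} gives $\langle y^2\rangle_n\le4\lambda_n+6$. The min-max principle, applied to each parity separately, gives
\begin{equation}\label{lim}
\lambda_n(0)=n-\epsilon,\qquad \lim_{a\to\infty}\lambda_n(a)=\lfloor n/2\rfloor .
\end{equation}

A complex field of squared mass $\lambda>0$ has the free energy density $f=f_\Lambda+f_\beta$, where
\begin{equation}
f_\Lambda(\lambda)=-\int_{\Lambda^{-2}}^\infty\frac{ds}{s}\,\frac{e^{-s\lambda}}{(4\pi s)^{d/2}},\qquad
f_\beta(\lambda)=\frac2\beta\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\ln\!\left(1-e^{-\beta\sqrt{k^2+\lambda}}\right).
\end{equation}
Here $\Lambda$ is a proper-time cutoff and $1/\beta$ is the temperature. We allow $\beta=\infty$, which leaves the vacuum energy, or $\Lambda=0$, which leaves the regulator-independent thermal part. In every case $f<0$, $f'>0$ and $f''<0$, and $|f|+f'=O(e^{-c\sqrt\lambda})$ at large $\lambda$. Here and below $c$ and $C$ denote positive constants.

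The interaction is defined by the massive modes,
\begin{equation}\label{F}
F(a)=\sum_{\lambda_n>0}f(\lambda_n),\qquad \F=-\frac{dF}{da}=-\sum_{\lambda_n>0}f'(\lambda_n)\dot\lambda_n ,
\end{equation}
where a dot is $d/da$. The force per unit area conjugate to the distance $2x_0$ is $\gamma\F/2$, and $\F>0$ means repulsion. The zero mode does not contribute to the force. A negative mode describes a decay [11] and will be treated separately.

\subsection{Transport Method}

For a smooth even function $P$ define
\begin{equation}
Q_P(t)=\int\left(Pt'^2+\epsilon\frac{P'}{x}t^2\right)dx .
\end{equation}
With $g=t/x^\epsilon$, the integrand satisfies
\begin{equation}\label{gs}
Pt'^2+\epsilon\frac{P'}xt^2=Px^{2\epsilon}g'^2+\epsilon\left(\frac{Pt^2}x\right)' ,
\end{equation}
and \eqref{eig} becomes $(Rg')'=-\lambda Rg$ with $R=x^{2\epsilon}\rho$. We introduce the smooth functions
\begin{equation}\label{w}
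b=x\tau-a-\frac{2\epsilon a}{1+a^2},\qquad w=\tau+\frac{2\epsilon(\tau-z)}{(1+a^2)x^2}.
\end{equation}
Using $\rho'/\rho=a\tau-x$, one verifies that
\begin{equation}\label{cont}
(Rw)'=-bR .
\end{equation}
Since $b=\partial_a\ln(R/\!\int\! R\,dx)$, this says that $w$ is the velocity which carries the normalized weight $R$ from one distance to the next.

The function $b$ differs from $\dot\rho/\rho$ by a constant, and $Q_\rho(t)=\lambda$. The Hellmann-Feynman theorem therefore gives
\begin{equation}\label{HF}
\dot\lambda=Q_{b\rho}(t)-\lambda\int b\rho t^2dx .
\end{equation}
From \eqref{cont} and the equation for $g$ we have
\[
\left[Rw(g'^2+\lambda g^2)\right]'=(b+2w')Rg'^2-\lambda bRg^2 .
\]
With $P=(b+2w')\rho$ in \eqref{gs}, this reads
\begin{equation}
Pt'^2+\epsilon\frac{P'}xt^2-\lambda b\rho t^2=\left[Rw(g'^2+\lambda g^2)+\epsilon\frac{Pt^2}x\right]' .
\end{equation}
For $\epsilon=1$ the bracket could have a pole at $x=0$, with residue $t(0)^2[b(0)+3w'(0)]$. This residue vanishes by \eqref{cont}. We may therefore integrate over the line, and comparison with \eqref{HF} gives the exact formula
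\begin{equation}\label{main}
\dot\lambda_n=-2\,Q_{\rho w'}(t_n).
\end{equation}
Multiplying \eqref{eig} by $w't$ and integrating by parts gives the equivalent form
\begin{equation}\label{main2}
\dot\lambda_n=-\langle2\lambda_nw'+B\rangle_n,\qquad B=w'''+\left(a\tau-x+\frac{2\epsilon}x\right)w'' .
\end{equation}

Differentiating \eqref{w} we find
\begin{equation}\label{wp}
w'=aS\quad(\epsilon=0),\qquad\qquad w'=aS\,\frac{1+a^2h(z)}{1+a^2}\quad(\epsilon=1),
\end{equation}
where
\begin{equation}\label{h}
h=\frac{z^3+3z+z\cosh2z-2\sinh2z}{z^3}=\frac13+\sum_{j\ge1}\frac{4^{j+1}(2j-1)}{(2j+3)!}z^{2j}.
\end{equation}
In particular $w'>0$ in both systems. At large $z$ we have $Sh=2z^{-2}-4z^{-3}+O(e^{-2z})$, and this expansion may be differentiated. Writing $w'=aq(z)$ we have
\[
B=a^3\left[q_{zz}+(\tau+2\epsilon/z)q_z\right]-azq_z .
\]
Since $q$ is a convex combination of the fixed even functions $S$ and $Sh$, it follows that
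\begin{equation}\label{bd}
0<w'\le Ca,\qquad |B|\le C(a+a^3),\qquad|\dot\lambda_n|\le Ca\left(|\lambda_n|+1+a^2\right).
\end{equation}
This justifies the termwise differentiation in \eqref{F}.

\section{Calculations of the Spectrum and the Force}

We first determine the direction in which the levels move. As $f'>0$, this fixes the sign of the force for all $\beta$ and $\Lambda$ at once. We then examine the dependence on temperature.

\subsection{Arbitrary Distance: Kink-Antikink}

{\it The tachyon.} For $\epsilon=1$ the function $t=x$ solves \eqref{eig} with $\lambda=0$. It is the Goldstone mode of the broken $U(2)$ symmetry. It has one zero, so
\begin{equation}
\lambda_0<0,\qquad\lambda_1=0,\qquad\lambda_n>0\quad(n\ge2)
\end{equation}
at every distance. Node arguments of this kind were used for a single tachyon field in [4].

To bound $\lambda_0$, normalize the positive ground state for the moment by $t(0)=1$, and put $p=xt'-t$. Then $(\rho p)'=|\lambda_0|x\rho t$, so $\rho p$ rises from $-1$ to $0$ on $x\ge0$, and $|\lambda_0|\int_0^\infty x\rho t\,dx=1$. Let $a\ge2$. On $x\ge0$ the weight $\rho$ first rises and then falls, and $\rho(a)>1$, so $\rho\ge1$ on $[0,a]$. There $((t-1)/x)'=(p+1)/x^2\ge0$, and hence $t\ge1$. Keeping only the interval $[a-1,a]$ in the integral, we obtain
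\begin{equation}\label{tach}
0<-\lambda_0<4e^{-a^2/2}\qquad(a\ge2).
\end{equation}
The instability is thus exponentially slow at large distance, but it never disappears.

\medskip
{\it A criterion for a level to fall.} Put $P=\rho w'>0$, and let $t=t_n$ with $n\ge2$. If $t$ vanishes at a point $X\ge0$, then \eqref{gs} shows that the region $x>X$ contributes $\int_X^\infty Px^2g'^2dx>0$ to $Q_P$. For odd $n$ we can take $X=0$. Hence all odd levels with $n\ge3$ are strictly decreasing at every distance.

For even $n$ let $X$ be the first positive zero of $t$, and define the increasing function
\begin{equation}
J(x)=\int_0^x\left(\frac{P(0)}{P(\xi)}-1\right)\frac{d\xi}{\xi^2}-\frac1x .
\end{equation}
Since $J'=P(0)/(x^2P)$, the function $\varphi=-xJ$ solves $(P\varphi')'=P'\varphi/x$, with $\varphi(0)=1$ and $\varphi'(0)=0$. If $J(X)<0$, then $\varphi>0$ on $[0,X]$ and
\[
\int_0^X\left(Pt'^2+\frac{P'}xt^2\right)dx=\int_0^XP\varphi^2\left[(t/\varphi)'\right]^2dx\ge0 .
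\]
In that case $\dot\lambda_n<0$ by \eqref{main}.

By Sturm's comparison theorem, $X$ is largest for $n=2$. To locate it, fix $X_0>0$. Let $E_{\rm in}$ be the lowest level of $H$ on $(0,X_0)$, with a Neumann condition at $0$ and a Dirichlet condition at $X_0$. Let $E_{\rm out}$ be the lowest Dirichlet level on $(X_0,\infty)$. The function $\psi_2$ is the ground state on both sides of its positive zero. If that zero were at or beyond $X_0$, we would have $E_{\rm in}\ge\lambda_2\ge E_{\rm out}$. Thus all massive levels are strictly decreasing provided that, for some $X_0$,
\begin{equation}\label{crit}
E_{\rm in}<E_{\rm out}\qquad\text{and}\qquad J(X_0)<0 .
\end{equation}
We bound $E_{\rm in}$ with the trial function $\cos(\pi\xi/2\ell)$, $|\xi|\le\ell$. Its kinetic energy is $\pi^2/4\ell^2$, and its mean value of $\xi^2$ is $\ell^2(1/3-2/\pi^2)$.

\medskip
{\it The range $a\le2/5$.} Take $X_0=6/5$. From \eqref{V},
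\[
\frac{(1-2a^2)x^2}4-\frac32\le V\le\frac{x^2}4-\frac32+\frac{3a^2}2 .
\]
The trial function with $\xi=x$ and $\ell=6/5$ gives $E_{\rm in}<0.51$. On the other hand $V\ge\Omega^2x^2/4-3/2$ with $\Omega=0.82$. The second excited state of this oscillator has its positive zero at $\Omega^{-1/2}<6/5$. Therefore $E_{\rm out}\ge5\Omega/2-3/2=0.55$.

Since $h\ge1/3$, we have $P(0)/P\le e^{x^2/2}\cosh z\le e^{0.58x^2}$. As $0.58X_0^2<0.84$, this gives
\[
X_0J(X_0)\le\sum_{k\ge1}\frac{(0.84)^k}{k!\,(2k-1)}-1<0.99-1<0 .
\]
So \eqref{crit} holds.

\medskip
{\it The range $a\ge6$.} Take $X_0=3a/2$. Then \eqref{V} gives $E_{\rm out}\ge a^2/16-3/2\ge3/4$. For $x>0$ it also gives, with $y=x-a$,
\[
V\le\frac{y^2}4-\frac32+\frac ax+(a^2+z)e^{-2z}.
\]
Use the trial function with $\xi=y$ and $\ell=3$. On its support the last term is less than $10^{-3}$. The mean of $a/x$ equals that of $(1-y^2/a^2)^{-1}$, which is at most $4/3$. Hence $E_{\rm in}<0.41<E_{\rm out}$.

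To estimate $J$ write
\[
m\equiv\frac{P(0)}P=\frac{e^{z^2/2a^2}\cosh z}{D},\qquad D=\frac{3+3a^2h}{3+a^2}\ \ge\ D_0\equiv1+\frac{12}{13}(3h-1)\ \ge\ 1 .
\]
Then
\begin{equation}\label{Jl}
\frac{J(3a/2)}a=\int_0^3\frac{m-1}{z^2}\,dz+\int_3^{3a^2/2}\frac m{z^2}\,dz-\frac13 .
\end{equation}
We show that each integral is less than $1/6$.

On $[0,3]$ we have $e^{z^2/2a^2}\le1+z^2/64$. In the series of $(1+z^2/64)\cosh z-D_0$ the constant term vanishes, the coefficient of $z^2$ is less than $3/20$, and that of $z^4$ is less than $-1/18$. For $j\ge3$ the coefficient of $z^{2j}/(2j)!$ is
\[
\left[1+\frac{2j(2j-1)}{64}\right]-\frac{36}{13}\,\frac{4^{j+1}(2j-1)}{(2j+1)(2j+2)(2j+3)} .
\]
This is negative. Indeed, at $j=3$ the bracket is $47/32$ and the subtracted term exceeds $7$, and at each further step the bracket grows by a factor less than $2$ and the subtracted term by a factor greater than $2$. Hence $(m-1)/z^2\le\max(3/20-z^2/18,\,0)$, and the first integral in \eqref{Jl} is at most $\sqrt{2.7}/10<1/6$.

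For $z\ge3$ we use $D\ge36h/13$, $h\ge(z-2)e^{2z}/2z^3$ and $\cosh z\le1.003\,e^z/2$. They give
\[
m/z^2\le1.09\,e^{-z+z^2/2a^2}.
\]
The exponent is at most $-7z/8$ on $[3,a^2/4]$, and at most $-7a^2/32$ on $[a^2/4,3a^2/2]$. The second integral in \eqref{Jl} is therefore bounded by
\[
1.09\left(\tfrac87e^{-21/8}+\tfrac54a^2e^{-7a^2/32}\right)<0.11 ,
\]
where the second term is largest at $a=6$. So \eqref{crit} holds again. We have proved
\begin{equation}\label{res1}
\dot\lambda_n<0\ \ (n\ge2)\quad\text{and}\quad\F>0,\qquad\text{for }0<a\le2/5\text{ and for }a\ge6 .
\end{equation}

\medskip
{\it Short and long distance.} As $a\to0$ at fixed $x$, we have $w'/a\to1$ and $B/a\to0$, and both ratios are bounded by \eqref{bd}. Thus \eqref{main2} gives $\dot\lambda_n/a\to-2\lambda_n(0)$. The massive levels at $a=0$ are $1,2,3,\dots$, and dominated convergence in \eqref{F} yields
\begin{equation}\label{short}
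\F=2Aa\,[1+o(1)]\quad(a\to0),\qquad\qquad A=\sum_{k\ge1}kf'(k)>0 .
\end{equation}

This differs from [6] for the following reason. Equations (2.11) of that paper give the perturbation $-(3-x^2)x_0^2/2$, whereas $-(1+x^2)x_0^2/2$ is used in its equation (2.13b). Moreover its unperturbed levels are taken to be $n$ instead of $n-1$. With these corrections its first-order calculation gives $\lambda_n=(n-1)(1-x_0^2)$, in agreement with ours.

Now let $a\to\infty$. By \eqref{bd} and the decay of $f'$, the levels above $a^2/64$ contribute $O(e^{-ca})$ to $\F$. For the other levels, $V-\lambda_n\ge ca^2$ on $|x|\le2a/3$, so that $(\psi_n^2)''\ge2ca^2\psi_n^2$ there. Their probability in $|x|\le a/2$ is therefore exponentially small in $a^2$, uniformly in $n$. In the region $|x|\ge a/2$, the large-$z$ form of $Sh$ gives
\[
a^3w'=\frac{2a^2}{x^2}+O(a^{-2}),\qquad a^3B=\frac{4a^2y}{|x|^3}+O(a^{-2}),\qquad y=|x|-a .
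\]
These functions are bounded, and at fixed $y$ they tend to $2$ and $0$. Since $\langle y^2\rangle_n$ stays bounded for each $n$, \eqref{lim} and \eqref{main2} give $a^3\dot\lambda_n\to-4\lfloor n/2\rfloor$. They also give the uniform bound $a^3|\dot\lambda_n|\le C(\lambda_n+1)$. Each positive integer occurs twice as a limiting level, so
\begin{equation}\label{long}
\F=\frac{8A}{a^3}\,[1+o(1)]\qquad(a\to\infty).
\end{equation}
Thus the force has a repulsive power-law tail, although the energy density of each kink is Gaussian.

\subsection{Arbitrary Distance: Kink-Kink}

For $\epsilon=0$ the ground state is constant and $\lambda_0=0$, so there is no tachyon. Equations \eqref{main} and \eqref{wp} give, for $n\ge1$,
\begin{equation}
\dot\lambda_n=-2a\int\frac{\rho\,t_n'^2}{\cosh^2ax}\,dx<0 .
\end{equation}
Every massive level therefore falls strictly from $n$ to $\lfloor n/2\rfloor$, and
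\begin{equation}
\F>0\qquad\text{for all }a>0 .
\end{equation}
This extends the repulsion found in [6] to all distances, temperatures and dimensions.

The derivation of \eqref{short} applies without change, and the massive levels at $a=0$ are again $1,2,3,\dots$. Hence the two systems have the {\it same} force at short distance. This equality holds level by level, so it does not depend on the regulator. The sign of the vacuum part does depend on it. For $d=1$, replacing the divergent positive sum $A=\frac12\sum\sqrt k$ by its zeta value $\frac12\zeta(-\frac12)$ would reverse the sign in both systems. The thermal part has no such ambiguity.

\subsection{Finite Temperature}

Since $A>0$ at every temperature, the coefficient of $x_0^2$ in $F$ never changes sign. There is thus no transition at short distance. The kink-antikink does, however, change its behavior at intermediate distance.

\medskip
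{\it Low temperature.} Take $\epsilon=1$ and consider the thermal part, $\Lambda=0$. By \eqref{lim} and \eqref{res1}, $\lambda_*\equiv\lambda_2(2/5)<1$, while $\lambda_n>\lfloor n/2\rfloor$ for $a\ge6$ and $n\ge2$. Since $f_\beta$ is negative and increasing,
\begin{equation}
F(2/5)<f_\beta(\lambda_*),\qquad\quad F(a)>F(\infty)=2\sum_{k\ge1}f_\beta(k)\quad(a\ge6).
\end{equation}
At large $\beta$, $|f_\beta(\lambda)|$ behaves as $e^{-\beta\sqrt\lambda}$ times a power of $\beta$. As $\lambda_*<1$, it follows that $F(2/5)<F(\infty)$ at all sufficiently low temperatures. By \eqref{res1}, $F$ is strictly decreasing on $(0,2/5]$, with a negative derivative at the endpoint. Therefore $F$ attains its absolute minimum at a point
\begin{equation}\label{min}
2/5<a_{\min}<6 ,
\end{equation}
and the force is attractive somewhere between $a_{\min}$ and $6$. At each such temperature the same is true for small $\Lambda>0$, by continuity.

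\medskip
{\it High temperature.} Let $a$ range over a compact subset of $(0,\infty)$, in either system. Then $w'+|B|\le C/(1+x^2)$, and $\int w'dx=2$. By the Feynman-Kac formula, $\sqrt{4\pi s}\,\langle x|e^{-sH}|x\rangle$ lies between $0$ and $e^{3s/2}$ and tends to $1$ as $s\to0$, locally uniformly in $x$ and $a$. Hence
\[
\sum_n\langle w'\rangle_ne^{-s\lambda_n}\simeq\frac1{\sqrt{\pi s}},\qquad\quad\sum_n\langle|B|\rangle_ne^{-s\lambda_n}=O(s^{-1/2}).
\]
Karamata's theorem [12] states that a positive measure whose Laplace transform is asymptotic to $Cs^{-1/2}$ has mass asymptotic to $2C\sqrt{E/\pi}$ below $E$. Its proof, by convergence of rescaled Laplace transforms, applies along any sequence of values of $a$, so here the conclusion is uniform in $a$. We obtain $\sum_{\lambda_n\le E}\langle w'\rangle_n\simeq2\sqrt E/\pi$. The second sum, evaluated at $s=1/E$, gives $\sum_{\lambda_n\le E}\langle|B|\rangle_n=O(\sqrt E)$. Then \eqref{main2} yields
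\begin{equation}\label{weyl}
G(E)\equiv-\sum_{0<\lambda_n\le E}\dot\lambda_n\simeq\frac4{3\pi}E^{3/2}\qquad(E\to\infty).
\end{equation}

The thermal force is $\int_0^\infty(-f_\beta'')\,G\,dE$, and $-f_\beta''>0$. The inequality $1/(e^v-1)\le e^{-v/2}/v$ gives $f_\beta'(E)\le C\beta^{-d}/E$. Also, $G$ vanishes below the lightest massive level, which is bounded away from zero. Any fixed range $E\le E_0$ therefore contributes $O(\beta^{-d})$, both to this integral and to the one in which $G$ is replaced by its asymptotic form \eqref{weyl}. Two integrations by parts turn the latter integral into $-2\int f_\beta(k^2)\,dk/2\pi$, which is of order $\beta^{-d-1}$. The vacuum part does not depend on $\beta$. Thus, for any fixed $\Lambda$ and uniformly on the compact set,
\begin{equation}\label{SB}
\frac\F2=\frac{2\,\Gamma\!\left(\frac{d+1}2\right)\zeta(d+1)}{\pi^{(d+1)/2}\,\beta^{d+1}}\,[1+o(1)]\qquad(\beta\to0).
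\end{equation}
The leading term is the black-body pressure of one massless complex field in $d+1$ dimensions. It does not depend on the distance, and it equals $\pi/3\beta^2$ for $d=1$.

\medskip
{\it The critical temperature.} For the kink-antikink, \eqref{res1} gives repulsion outside $[2/5,6]$ at all temperatures. Equation \eqref{SB} gives repulsion on the whole of this interval once the temperature is high enough. Let $1/\beta_c$ be the supremum of the temperatures at which the thermal force fails to be repulsive at some $a>0$. Together with \eqref{min} we have shown that
\begin{equation}
0<1/\beta_c<\infty,\qquad\qquad\F>0\ \text{ for all }a>0\ \text{ when }\beta<\beta_c .
\end{equation}
When the vacuum part is included, with any fixed cutoff, the force is likewise repulsive at all distances above a finite temperature.

A large cutoff removes the minimum \eqref{min} altogether. Since $f_\Lambda'(E)\le C\Lambda^d/E$, the argument leading to \eqref{SB} shows that the vacuum force on $[2/5,6]$ is positive and of order $\Lambda^{d+1}$. On this interval the thermal force is bounded below independently of $\beta$, being positive for $\beta<\beta_c$ and bounded for $\beta\ge\beta_c$. So for large $\Lambda$ the total force is repulsive at every distance and every temperature.

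\section{Conclusion}

We have studied the one-loop force between parallel tachyon kinks without expanding in their distance. The exact formula \eqref{main} shows that two kinks always repel, unless the ordering makes the force vanish. For a kink and an antikink the massive modes repel at short and at long distance, according to \eqref{short} and \eqref{long}. Attraction can occur only for $2/5<a<6$. The thermal force is attractive in part of this range at low temperature, and nowhere above a critical temperature.

We close with two remarks.

(1) The minimum \eqref{min} is a minimum with respect to the distance only. The tachyon \eqref{tach} is present there too, so we do not claim a stable state. This negative direction of the classical energy survives if $U(2)$ is gauged, since the gauge fluctuation may be set to zero. In string theory, by contrast, the brane-antibrane tachyon becomes massive beyond a critical distance [13]. No ordering in \eqref{L} reproduces that effect. Gauging also adds massive vector modes [3], and our statements about the force refer to the ungauged model.

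(2) The results extend to $N_+$ kinks and $N_-$ antikinks. Different off-diagonal entries carry different charges under the diagonal $U(1)$ symmetries, so the quadratic action is a sum of terms \eqref{L2}. The free energy is then exactly the sum of the pair free energies found above, and there are $N_+N_-$ complex tachyons. We have not evaluated $\beta_c$, nor shown that attraction occurs at every temperature below $1/\beta_c$. These questions remain open.

\newpage
\begin{enumerate}
\item A. Sen, ``Tachyon Condensation on the Brane Antibrane System'', hep-th/9805170; ``Non-BPS States and Branes in String Theory'', hep-th/9904207.
\item J. A. Minahan and B. Zwiebach, ``Effective Tachyon Dynamics in Superstring Theory'', hep-th/0009246; D. Kutasov, M. Mari\~no and G. Moore, ``Remarks on Tachyon Condensation in Superstring Field Theory'', hep-th/0010108.
\item J. A. Minahan, ``Stretched Strings in Tachyon Condensation Models'', hep-th/0203108.
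\item K. Hashimoto and N. Sakai, ``Brane-Antibrane as a Defect of Tachyon Condensation'', hep-th/0209232; Ph. Brax, J. Mourad and D. A. Steer, ``Tachyon Kinks on Non BPS D-branes'', hep-th/0304197.
\item W.-H. Huang, ``Recombination of Intersecting D-branes in Tachyon Field Theory'', hep-th/0304171.
\item W.-H. Huang, ``Brane-Antibrane Systems Interaction under Tachyon Condensation'', hep-th/0211127.
\item U. H. Danielsson, A. G\"uijosa and M. Kruczenski, ``Brane-Antibrane Systems at Finite Temperature and the Entropy of Black Branes'', hep-th/0106201; K. Hotta, ``Brane-Antibrane Systems at Finite Temperature and Phase Transition near the Hagedorn Temperature'', hep-th/0212063; V. Cal\`o and S. Thomas, ``Phase Transitions in Separated $D_{p-1}$ and anti-$D_{p-1}$ Branes at Finite Temperature'', arXiv:0802.2453.
\item A. Alonso-Izquierdo and J. Mateos Guilarte, ``Quantum-Induced Interactions in the Moduli Space of Degenerate BPS Domain Walls'', arXiv:1307.0740.
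\item E. Milman, ``Spectral Estimates, Contractions and Hypercontractivity'', arXiv:1508.00606. For a related monotonicity result see B. Klartag and E. Putterman, ``Spectral Monotonicity under Gaussian Convolution'', arXiv:2107.09496.
\item M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vol. IV, Academic Press, 1978.
\item E. J. Weinberg and A. Wu, Phys. Rev. D36 (1987) 2474.
\item W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, Section XIII.5, Wiley, 1971.
\item T. Banks and L. Susskind, ``Brane-Antibrane Forces'', hep-th/9511194.
\end{enumerate}
\end{document}
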